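\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newtheorem{introTheorem}{Theorem}
\newtheorem{introCorollary}[introTheorem]{Corollary}
\renewcommand{\theintroTheorem}{\Alph{introTheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\typeA}{\mathsf{A}}
\newcommand{\typeB}{\mathsf{B}}
\newcommand{\typeC}{\mathsf{C}}
\newcommand{\typeF}{\mathsf{F}}
\newcommand{\typeE}{\mathsf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Odd cycles of roots and symplectic branching}
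\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the restriction of an irreducible module of $\SL_{2n}$ to the symplectic group $\Sp_{2n}$. We prove that this branching problem is saturated for every $n$: if the two highest weights agree on the center, then occurrence after a dilation implies occurrence. Pasquier and Ressayre had verified this by computer for $n\leq5$. We attach to an extremal real solution a linearly independent set of roots in a facet of the root polytope of type $\typeC$. The lattice generated by these roots shows that the only obstruction to integrality is a pair of odd cycles, and we prove that two such cycles can always be rounded together. As a consequence, the vanishing of a symplectic branching multiplicity can be decided in polynomial time.
\end{abstract}

\section{Introduction}

Let $V=\C^{2n}$ carry a symplectic form. For a weakly decreasing sequence $\lambda$ of $2n$ integers let $V_\lambda$ be the irreducible $\GL(V)$--module of highest weight $\lambda$. For a partition $\mu$ with at most $n$ parts let $W_\mu$ be the irreducible $\Sp(V)$--module of highest weight $\mu$. We denote by $m(\lambda,\mu)$ the multiplicity of $W_\mu$ in $V_\lambda$; these are the branching multiplicities of $\Sp_{2n}\subset\SL_{2n}$.

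Our aim is to determine when $m(\lambda,\mu)$ is positive. The action of $-1$ gives the necessary condition $|\lambda|\equiv|\mu|\pmod 2$, where $|\cdot|$ is the sum of the entries. Our main result says that every other condition is invariant under dilation.

\begin{introTheorem}\label{introTheorem_saturation}
Let $n\geq1$ and suppose that $|\lambda|\equiv|\mu|\pmod 2$. If $m(N\lambda,N\mu)>0$ for some integer $N\geq1$, then $m(\lambda,\mu)>0$.
\end{introTheorem}

The model for such statements is the saturation theorem of Knutson and Tao \cite{knutsonTao} for tensor products in type $\typeA$; see also \cite{derksenWeyman}. Kapovich and Millson \cite{kapovichMillson} conjectured the same property for all simply laced groups, and it was recently proved for $\Spin_{2n}$ in \cite{openai}. For tensor products of $\Sp_{2n}$ it fails, and a factor $2$ is needed \cite{belkaleKumar,sam}.

Pasquier and Ressayre \cite{pasquierRessayre} studied the corresponding problem for branching. The spherical pairs of minimal rank defined by a diagram involution of a simple group are
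$$
\Spin_{2n-1}\subset\Spin_{2n},\qquad \typeF_4\subset\typeE_6,\qquad \Sp_{2n}\subset\SL_{2n}.
$$
They proved saturation for the first two and, by computer, for the third when $n\leq5$. To our knowledge the case $n\geq6$ has remained open, and Theorem \ref{introTheorem_saturation} completes the list. If $\lambda$ is a partition with at most $n$ parts, Littlewood's restriction rule exhibits $m(\lambda,\mu)$ as a limit of tensor product multiplicities of even spin groups, so that case can be deduced from \cite{openai}. We know of no such reduction in general, and we do not use the theorem of \cite{openai}.

Our proof resembles in part the method by which Chiriv\`\i\ \cite{chirivi} computes the least number of roots needed to write an element of a root lattice. He first solves the problem rationally, using the roots in one facet of the root polytope. The failure of integrality is then confined to the minimal elements of the integral closure of the monoid generated by these roots. These elements are reduced to irreducible subsystems and rounded with the help of further roots.

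Here we start from a real solution of the branching problem, given by three filtrations of a vector space, and we split it into stable blocks. The numbers that we need to make integral are then the coefficients in an expression
$$
\gamma=\sum_p b_p\,(\epsilon_{B}+\epsilon_{B'})
$$
of an integral vector $\gamma$ in terms of roots lying in a facet of the root polytope of type $\typeC$. For an extremal solution these roots are linearly independent. The fractional part of the expression is then a sum of half--sums of odd cycles of roots; the exceptional generator $2\omega_3$ of type $\typeB_3$ in \cite{chirivi} is the half--sum of a triangle. A minimal counterexample would have exactly two such cycles. We show that they can always be joined, and therefore rounded. The key point is a dimension inequality for each of the two components, combined with the Cauchy--Schwarz inequality.

Several ingredients come from elsewhere. The role of pairs of odd cycles in integral closures is due to Ohsugi and Hibi \cite{ohsugiHibi} and to Simis, Vasconcelos and Villarreal \cite{simis}. The choice of an extremal solution with few cycles goes back to \cite{knutsonTao}. Two half--integral obstructions are cancelled against each other in Min's work on Newell--Littlewood numbers \cite{min} and, by joining two unbalanced components of a graph of roots, in \cite{openai}. Our count of extensions is the usual Euler form computation, as in \cite{schofield}. Finally we rely on Sundaram's branching rule \cite{sundaram}, whose relation with flagged hives is studied in \cite{kumarTorres}, and on the saturation of flagged Littlewood--Richardson coefficients \cite{krvSaturation,kundu}. The last result does not give Theorem \ref{introTheorem_saturation} by itself, since Sundaram's rule sums over partitions with equal consecutive parts and it is these parts that have to be made integral.

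We have the following consequences. Fix a Hermitian product on $V$ compatible with the symplectic form, and write $A^\sharp$ for the adjoint of $A$ with respect to the symplectic form.

\begin{introCorollary}\label{introCorollary_hermitian}
We have $m(\lambda,\mu)>0$ if and only if $|\lambda|\equiv|\mu|\pmod2$ and there is a Hermitian operator $A$ with eigenvalues $\lambda$ such that $A-A^\sharp$ has eigenvalues $\pm\mu_1,\ldots,\pm\mu_n$.
\end{introCorollary}

\begin{introCorollary}\label{introCorollary_complexity}
Given $\lambda$ and $\mu$ in binary, with $n$ part of the input, one can decide in polynomial time whether $m(\lambda,\mu)>0$.
\end{introCorollary}

When the parity condition fails, the loss is as small as possible.

\begin{introCorollary}\label{introCorollary_length}
Suppose that $m(N\lambda,N\mu)>0$ for some $N\geq1$. Then the least $k$ such that $W_\mu$ occurs in $V_\lambda\otimes V^{\otimes k}$ is $0$ if $|\lambda|-|\mu|$ is even and $1$ if it is odd.
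\end{introCorollary}

In Section \ref{section_notation} we set up the notation for filtrations. In Section \ref{section_branching} we recall the results that we use and translate the problem into this language. Section \ref{section_preliminary} contains some lemmas on extensions and the dimension inequality. In Section \ref{section_roots} we describe the roots attached to an extremal solution, and in Section \ref{section_rounding} we round the odd cycles. Theorem \ref{introTheorem_saturation} and its corollaries are proved in Section \ref{section_application}.

\section{Notation for filtrations}\label{section_notation}

A \emph{datum} of rank $n\geq1$ is a pair $(\lambda,\mu)$, where $\lambda$ is a multiset of $2n$ integers and $\mu$ is a multiset of $n$ non--negative integers; we list both in decreasing order. It is \emph{even} or \emph{odd} according to the parity of $|\lambda|-|\mu|$. It is \emph{feasible} if $m(N\lambda,N\mu)>0$ for some $N\geq1$. The \emph{union} of two data is obtained by taking the unions of the multisets. A feasible datum is \emph{indecomposable} if it is not the union of two feasible data.

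A \emph{filtration} $G$ of a finite dimensional complex vector space $S$ is defined by giving real weights to the vectors of a basis and letting $G^c$ be the span of those of weight at least $c$. Subspaces and quotients inherit filtrations. We write $\deg_GU$ for the sum of the weights of the filtration induced on $U$. We use two standard facts.
\begin{itemize}
\item[(D1)] $\deg_GU$ is the least total weight of a subset of the basis such that the coordinate projection maps $U$ isomorphically onto its span. So raising one weight by $s\geq0$ raises every degree by an amount in $[0,s]$.
\item[(D2)] Let $N\subseteq S$ and let $\overline U$ be the image of $U$ in $S/N$. Then $\deg_GU\leq\deg_G(U\cap N)+\deg_G\overline U$, with equality if $N\subseteq U$. If $U$ is a complement of $N$, then
$$
\deg_G(S/N)-\deg_GU=\int_\R\big(\dim G^c(S/N)-\dim(U\cap G^c)\big)\,dc,
$$
and the integrand is non--negative.
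\end{itemize}

A \emph{system} is a vector space $S$ with three filtrations $E$, $F$, $K$ and a distinguished basis, subject to the following conditions. The weights of $E$ are integers and those of $F$ are non--negative integers. The basis defines $K$, and $F^1$ is spanned by part of it. Such a basis always exists, since any two filtrations have a common adapted basis.

We call the basis vectors \emph{slots} and their weights for $K$ \emph{levels}. A slot is \emph{black} if it lies in $F^1$ and \emph{white} otherwise. To \emph{move} a slot means to change its level, keeping the basis, $E$ and $F$. A system is \emph{integral} if all its levels are integers. A \emph{morphism} is a linear map that preserves the three filtrations.

We set $\deg U\doteq\deg_EU+\deg_FU+\deg_KU$. A system is
\begin{itemize}
\item \emph{positive} if $\deg S\geq0$ and $\deg U\leq0$ for all $U\neq S$;
\item \emph{negative} if $\deg S\leq0$ and $\deg U\leq\deg S$ for all $U\neq0$;
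\item \emph{semistable} if $\deg S=0$ and $\deg U\leq0$ for all $U$;
\item \emph{stable} if $\deg S=0$ and $\deg U<0$ for all $U\neq0,S$.
\end{itemize}
A semistable system is both positive and negative. Direct sums of semistable systems are semistable, and a non--zero morphism between stable systems is an isomorphism. By (D1) the degree takes finitely many values on the subspaces of a system. So the proper non--zero subspaces of a stable system have degree bounded away from zero, even after small moves of the slots.

The \emph{height} $H(c)$ of a system at $c\in\R$ is the number of white slots of level less than $c$ minus the number of black slots of level less than $c$. A system is \emph{admissible} if every level carries an even number of slots and $H(c)\geq0$ for all $c$.

An admissible system of dimension $2n$ has at most $n$ black slots. Its \emph{type} is the datum $(\lambda,\mu)$ such that $E$ has weights $-\lambda_i$ and $F$ has weights $\mu_1,\ldots,\mu_n,0,\ldots,0$. A \emph{solution} for a datum is an admissible semistable system of that type.

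\section{The branching rule}\label{section_branching}

Set $\varphi(j)\doteq n+\lfloor j/2\rfloor$. Let $\lambda$ and $\beta$ be partitions with at most $2n$ parts. We denote by $c(\lambda,\mu,\beta)$ the number of Littlewood--Richardson tableaux of shape $\lambda/\mu$ and content $\beta$ in which each entry $j$ occurs only in the first $\varphi(j)$ rows.

\begin{proposition}[Sundaram \cite{sundaram}]\label{proposition_sundaram}
We have $m(\lambda,\mu)=\sum_\beta c(\lambda,\mu,\beta)$, where $\beta$ runs over the partitions with at most $2n$ parts such that $\beta_{2i-1}=\beta_{2i}$ for all $i$.
\end{proposition}

Sundaram imposes only that the entry $2i+1$ occurs no lower than row $n+i$, for $i\geq0$. This is the same condition. Indeed $\mu$ has at most $n$ parts and columns increase strictly, so by induction her condition forces all entries in row $n+k$ to be at least $2k$.

Passing to companion tableaux, $c(\lambda,\mu,\beta)$ counts the $\mu$--dominant semistandard tableaux of shape $\beta$ and weight $\lambda-\mu$ whose $j$--th row is bounded by $\varphi(j)$. So it is a flagged Littlewood--Richardson coefficient.

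\begin{proposition}[\cite{krvSaturation,kundu}]\label{proposition_flagged}
If $c(N\lambda,N\mu,N\beta)>0$ for some $N\geq1$, then $c(\lambda,\mu,\beta)>0$.
\end{proposition}

Let $\mathcal F$ be the variety of complete flags in $V$, and let $L_\beta$ be the line bundle on $\mathcal F$ whose space of sections is $V_\beta^*$. Define
$$
Y\doteq\{(F_\bullet,K_\bullet)\in\mathcal F\times\mathcal F\,|\,K_j\subseteq F_{\varphi(j)}\textrm{ for all }j\}.
$$
The fibres of the first projection are Schubert varieties, and their Demazure crystals are the sets of flagged tableaux \cite{reinerShimozono,krvSaturation}. So Kumar's Borel--Weil theorem \cite{kumar} and the decomposition rule for Kostant--Kumar modules (see \cite{krvModules}) give the following.

\begin{proposition}\label{proposition_kostantKumar}
The multiplicity of $V_\lambda$ in $H^0(Y,L_\mu\boxtimes L_\beta)^*$ is $c(\lambda,\mu,\beta)$.
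\end{proposition}

We need also the standard description of the moment cone; see \cite{berensteinSjamaar}.

\begin{proposition}\label{proposition_moment}
A datum $(\lambda,\mu)$ is feasible if and only if there is a Hermitian operator $A$ with eigenvalues $\lambda$ such that $A-A^\sharp$ has eigenvalues $\pm\mu_1,\ldots,\pm\mu_n$.
\end{proposition}

We can now restate our problem in terms of systems.

\begin{proposition}\label{proposition_solutions}
We have $m(\lambda,\mu)>0$ if and only if $(\lambda,\mu)$ has an integral solution.
\end{proposition}
\begin{proof}
Adding the same integer to all entries of $\lambda$ and to all levels changes neither $m(\lambda,\mu)$ nor any degree. So we may assume that $\lambda$ is a partition and that the levels of a given solution are non--negative.

A point of $\mathcal F\times Y$ defines three filtrations $E$, $F$, $K$, with weights $-\lambda$, $(\mu,0^n)$ and $\beta$. We use Proposition \ref{proposition_kostantKumar} and the Hilbert--Mumford criterion for flags \cite{klyachko}. They show that $c(N\lambda,N\mu,N\beta)>0$ for some $N$ if and only if these filtrations are semistable at some point of $\mathcal F\times Y$. By Proposition \ref{proposition_flagged} we may take $N=1$.

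Suppose that $m(\lambda,\mu)>0$. Proposition \ref{proposition_sundaram} gives such a point with $\beta_{2i-1}=\beta_{2i}$ for all $i$. Each $K^c$ is then some $K_{2i}$, and $F^1+K_{2i}\subseteq F_{n+i}$. So at most $n-i$ of the $2n-2i$ slots of level less than $c$ are black, and the system is admissible.

Conversely, take an integral solution with $x$ black slots. Order its slots by decreasing level, with black before white at each level. Let $K_j$ be the span of the first $j$ slots. Choose $F_1\subset\cdots\subset F_x=F^1$ refining $F$, and let $F_{x+k}$ be spanned by $F^1$ and the first $k$ white slots. By admissibility and the choice of the order, at most $\lfloor(2n-j)/2\rfloor$ of the last $2n-j$ slots are black. Hence
$$
\dim(F^1+K_j)\leq j+\lfloor(2n-j)/2\rfloor=\varphi(j),
$$
and so $(F_\bullet,K_\bullet)\in Y$. Thus $c(\lambda,\mu,\beta)>0$, where $\beta$ lists the levels. Since every level has even multiplicity, Proposition \ref{proposition_sundaram} gives $m(\lambda,\mu)>0$.
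\end{proof}

\begin{remark}\label{remark_union}
Rescaling the weights, we see that a datum is feasible if and only if it has a solution with rational levels. Taking direct sums, we see that feasibility and the condition $m(\lambda,\mu)>0$ are both preserved by unions.
\end{remark}

\section{Preliminary results about extensions and dimensions}\label{section_preliminary}

The first lemma follows at once from (D1).

\begin{lemma}\label{lemma_move}
Let $S$ be an integral system.
\begin{itemize}
\item[(i)] If $S$ is stable, then raising a slot by $1$ makes it positive of degree $1$, and lowering a slot by $1$ makes it negative of degree $-1$.
\item[(ii)] If $S$ is positive of degree $1$, then lowering a slot by $1$ makes it semistable. If $S$ is negative of degree $-1$, then raising a slot by $1$ makes it semistable.
\end{itemize}
\end{lemma}

An \emph{extension of $C$ by $N$} is a system $S$ having $N$ as a subspace and $C$ as the quotient, with the induced filtrations. We say that it has \emph{gap} $\eta$ if every complement of $N$ has degree at most $\deg C-\eta$.

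\begin{lemma}\label{lemma_gluing}
Let $S$ be an extension of a positive system $C$ by a negative system $N$, with gap $\eta\geq\max(\deg C,-\deg N)$.
\begin{itemize}
\item[(i)] If $\deg S\geq0$ and the proper non--zero subspaces of $N$ have degree at most $-\deg C$, then $S$ is positive.
\item[(ii)] If $\deg S\leq0$ and the proper non--zero subspaces of $C$ have degree at most $\deg S$, then $S$ is negative.
\end{itemize}
In particular, if $\deg C=1$ and $\deg N=-1$ then $S$ is semistable.
\end{lemma}
\begin{proof}
We use (D2) throughout.

(i) Let $U\neq S$. If $\overline U\neq C$, then both $U\cap N$ and $\overline U$ have non--positive degree. If $\overline U=C$, then $U\cap N\neq N$. In this case $\deg U\leq0$ by the hypothesis on $N$ if $U\cap N\neq0$, and by the gap if $U\cap N=0$.

(ii) Let $U\neq0$. If $U\cap N\neq0$, then $\deg U\leq\deg N+\deg C$. If $U\cap N=0$, then $\deg U\leq\deg S$ by the hypothesis on $C$ if $\overline U\neq C$, and by the gap if $\overline U=C$.
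\end{proof}

We shall use two kinds of extension. The first one changes the colours of two slots.

\begin{lemma}\label{lemma_exchange}
Let $u$ be a black slot of $C$ of level $s$, and let $v$ be a white slot of $N$ of level $t<s$. There is an extension of $C$ by $N$, with gap $\min(1,s-t)$, whose slots have the same levels and colours as those of $C\oplus N$, except that the colours of $u$ and $v$ are exchanged. Its height is that of $C\oplus N$ decreased by $2$ on $(t,s]$.
\end{lemma}
\begin{proof}
Let $g$ be the automorphism of $C\oplus N$ that sends $u$ to $u+v$ and fixes the other slots. Keep $E$ and $K$, and replace $F$ by $gF$. Replace the slot $v$ by $u+v$, with level $t$; since $s>t$, the new basis still defines $K$. Now $u$ is white and $u+v$ is black.

Let $U$ be a complement of $N$. If $\deg_FU<\deg_FC$, then the difference is at least $1$. Otherwise the vector of $U$ over $u$ lies in $gF^1$, so it is $u+v+f$ with $f$ a combination of black slots of $N$. This vector is not in $K^c$ for $c>t$, while $u\in K^s$. So $\deg_KU\leq\deg_KC-(s-t)$ by (D2).
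\end{proof}

We call this construction the \emph{exchange} of $u$ and $v$, and we keep the names of the slots.

The second kind of extension preserves colours. For systems $B$ and $B'$, let $\Hom_0(B,B')$ be the space of linear maps that preserve $K$ and $F^1$. Consider the natural map
\begin{equation}\label{equation_ext}
\Hom_0(B,B')\longrightarrow\frac{\Hom(B,B')}{\Hom_E(B,B')}\oplus\frac{\Hom(F^1B,F^1B')}{\Hom_F(F^1B,F^1B')},
\end{equation}
where a subscript indicates the filtration to be preserved. Its kernel is the space of morphisms. We denote its cokernel by $\Ext(B,B')$.

\begin{lemma}\label{lemma_ext}
Let $C$ and $N$ be integral systems. Let $i:B\to C$ be an injective morphism, and let $\pi:N\to B'$ be a morphism with $\pi(N)=B'$ and $\pi(F^1N)=F^1B'$. If $\Ext(B,B')\neq0$, then there is an extension of $C$ by $N$, with gap $1$, whose slots have the same levels and colours as those of $C\oplus N$.
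\end{lemma}
\begin{proof}
Choose linear maps $X:C\to N$ and $X':F^1C\to F^1N$ such that $(\pi Xi,\pi X'i)$ represents a non--zero class. On $C\oplus N$ keep the slots, replace $E$ by $(1+X)E$, and replace $F^c$ by $(1+X')F^c$ for $c>0$.

Suppose that the graph of a map $T:C\to N$ has degree $\deg C$. By (D2), $T$ preserves $K$ and $F^1$, $T-X$ preserves $E$, and $T-X'$ preserves $F$ on $F^1C$. Then (\ref{equation_ext}) maps $\pi Ti$ to the chosen representative, a contradiction. Since all degrees are integers, the gap is $1$.
\end{proof}

The next lemma will deal with coincident levels.

\begin{lemma}\label{lemma_mixing}
Let $Z$ and $Z'$ be non--isomorphic stable integral systems, with slots $u\in Z$ and $u'\in Z'$ of the same colour and the same level $e$. Let $M$ be $Z\oplus Z'$ with the slot $u$ replaced by $u+u'$.
\begin{itemize}
\item[(i)] Lowering $u'$ to $e-1$ makes $M$ negative of degree $-1$.
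\item[(ii)] Raising $u+u'$ to $e+1$ makes $M$ positive of degree $1$.
\end{itemize}
\end{lemma}
\begin{proof}
The change of basis does not affect the filtrations or the colours. The subspaces of degree $0$ of $M$ are $0$, $Z$, $Z'$ and $M$, since by (D2) any other would be the graph of a non--zero morphism $Z'\to Z$. All other subspaces have degree at most $-1$. The move in (i) lowers the degrees of $Z$, $Z'$ and $M$ by $1$. The move in (ii) raises the degree of $M$ by $1$ and does not change those of $Z$ and $Z'$. The claims follow from (D1).
\end{proof}

We finish this section with the dimension inequality. For a datum of rank $n$, let $x$ be the number of non--zero parts of $\mu$ and set $y\doteq2n-x$. So $x$ and $y$ are the numbers of black and white slots of any solution. Let $\mathbf m$ be the vector that records the multiplicity of each integer in $\lambda$, followed by the multiplicity of each positive integer in $\mu$.

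\begin{lemma}\label{lemma_dimension}
An odd indecomposable datum satisfies $(\mathbf m,\mathbf m)<2xy$.
\end{lemma}
\begin{proof}
Choose $A$ as in Proposition \ref{proposition_moment}. We claim that its stabilizer in the compact symplectic group is finite.

Otherwise $A$ commutes with a non--zero Hermitian element of $\mathfrak{sp}(V)$. Let $V^{(c)}$ be the eigenspaces of this element. The spaces $V^{(0)}$ and $V^{(c)}\oplus V^{(-c)}$, for $c>0$, are symplectic, mutually orthogonal for both forms, and stable under $A$. By Proposition \ref{proposition_moment}, each non--zero one carries a feasible datum. So $V=V^{(c)}\oplus V^{(-c)}$ for a single $c>0$. The eigenvalues of $A-A^\sharp$ on $V^{(c)}$ are the $\mu_i$ with some choice of signs. Their sum is the difference of the traces of $A$ on $V^{(c)}$ and on $V^{(-c)}$. These traces are integers with sum $|\lambda|$, so the datum is even. This contradiction proves the claim.

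The operator $A$ gives a zero of the moment map of the compact symplectic group on the product of the coadjoint orbits of $\lambda$ and $-\mu$. The orbit of this point is isotropic. Hence $\dim\Sp(V)$ is at most the complex dimension of the product. Set $d\doteq2n$ and $z\doteq y-x$. Computing the dimensions of the two centralizers, we obtain
$$
\frac{d(d+1)}2\leq\frac{d^2}2+\frac{d(d+1)}4-\frac{z(z+1)}4-\frac{(\mathbf m,\mathbf m)}2.
$$
So $2(\mathbf m,\mathbf m)\leq d^2-z^2-d-z<d^2-z^2=4xy$.
\end{proof}

\section{The roots attached to an extremal solution}\label{section_roots}

Fix a feasible datum. The sum of the levels of a solution is $|\lambda|-|\mu|$. Each level is at most $\lambda_1$, since the line spanned by a slot has non--positive degree. Moreover, by (D1), there are only finitely many possibilities for the list of inequalities on the levels that expresses semistability, and these inequalities are closed conditions. For fixed colours admissibility is closed too. So the level vectors of all solutions form a non--empty compact set. We choose a solution that maximizes the sum of the squares of the levels.

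Replace it by the direct sum of the quotients of a maximal chain of subspaces of degree $0$. The type and the levels do not change. The dimensions of the spaces $F^1\cap K^c$ do not decrease, so the height does not decrease. Hence we may assume that our solution is a direct sum of stable systems, which we call \emph{blocks}, with every slot lying in a block.

At each level, group the slots in \emph{pairs}, forming as many \emph{mixed} pairs (one black and one white slot) as possible. The remaining pairs at that level are all black or all white. Since $H\geq0$, we can assign to every black pair its own white pair of strictly lower level. These two pairs form a \emph{link}. A white pair that is in no link is \emph{free}. A \emph{cell} is a mixed pair, a link or a free pair.

A mixed pair contributes $0$ to the height. A link with levels $s>t$ contributes $2$ on $(t,s]$, and a free pair of level $t$ contributes $2$ on $(t,+\infty)$. In particular, small moves of the pairs preserve admissibility. We call a solution with all this structure \emph{extremal}.

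Let $\mathcal G$ be the graph whose vertices are the blocks and whose edges are the pairs; loops are allowed. We call its connected components \emph{clusters}. Let $\epsilon_B$ be the standard basis of the real vector space indexed by the blocks. To a pair $p$ joining $B$ and $B'$ we attach
$$
\alpha_p\doteq\epsilon_B+\epsilon_{B'}.
$$
This is a root of type $\typeC$, and it lies in the facet of the root polytope on which the coordinates have sum $2$. Let $b_p$ be the level of $p$. Since each block has degree $0$, we have
\begin{equation}\label{equation_partition}
\sum_pb_p\alpha_p=\gamma,\qquad\textrm{where }\gamma\doteq-\sum_B(\deg_EB+\deg_FB)\,\epsilon_B
\end{equation}
is an integral vector. If each pair $p$ is moved by $d_p$, then the degrees of the blocks become the coordinates of $\sum_pd_p\alpha_p$.

\begin{lemma}\label{lemma_independent}
The roots $\alpha_p$ are linearly independent. Each cluster is a tree or has exactly one cycle, which has odd length. The pairs that lie on no cycle have integer levels. The levels on a cycle are either all in $\Z$ or all in $\frac12+\Z$.
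\end{lemma}
\begin{proof}
Suppose that $\sum_pd_p\alpha_p=0$ with $d\neq0$. For small $\varepsilon$, the moves by $\varepsilon d$ and by $-\varepsilon d$ keep the blocks stable and the system admissible. One of them increases the sum of the squares, which is impossible.

So a cluster has at most as many edges as vertices, and it has no even cycle. Removing leaves one at a time in (\ref{equation_partition}), we find that the levels off the cycles are integers, and that $b_p+b_q\in\Z$ for consecutive pairs $p$, $q$ on a cycle (for a loop, $2b_p\in\Z$). The last claim follows since the cycle is odd.
\end{proof}

In a cluster with a cycle, the $\alpha_p$ form a basis of the span of the corresponding $\epsilon_B$. In a tree they form a basis of the hyperplane defined by $\chi$, where $\chi(B)=\pm1$ is a bipartition of the tree.

Now we show that the links create no further cycles.

\begin{proposition}\label{proposition_forest}
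Let $\mathcal L$ be the graph whose vertices are the clusters and whose edges are the links, each link joining the clusters of its two pairs. Then $\mathcal L$ is a forest, and each of its trees contains at most one cluster with a cycle.
\end{proposition}
\begin{proof}
Suppose not. Then there are distinct links $l_1,\ldots,l_k$ forming one of the following:
\begin{itemize}
\item a cycle of $\mathcal L$ all of whose vertices are trees;
\item a path, possibly closed, whose ends are clusters with a cycle and whose interior vertices are distinct trees.
\end{itemize}
Choose one slot in each of the $2k$ pairs of these links. For each $i$, draw an arrow from the block of the chosen black slot of $l_i$ to the block of the chosen white slot. Let $\delta$ be the vector whose coordinate at $B$ is the number of arrows leaving $B$ minus the number of arrows entering $B$. We say that the choice is \emph{valid} if $\delta=\sum_pd_p\alpha_p$ for some $d$.

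A cluster with a cycle imposes no condition. A tree on our path or cycle contains exactly two of the $2k$ pairs, and the two blocks of a pair have opposite values of $\chi$. So in each such tree exactly two of the four choices satisfy $\chi(\delta)=0$, and they are complementary. Hence there is a valid choice whose complementary choice is valid too. Let $d$ and $d'$ be the corresponding vectors. By linear independence, $d+d'$ is $1$ on the black pairs of the $l_i$, $-1$ on their white pairs, and $0$ elsewhere. The black pair of a link is strictly higher than its white pair, so $\sum_pb_p(d_p+d'_p)>0$. We may assume that $\sum_pb_pd_p>0$.

Move the pairs by $\varepsilon d$, with $\varepsilon>0$ small. The sum of the squares increases, and the degrees of the blocks become the coordinates of $\varepsilon\delta$. We now restore semistability.

At most two ends of arrows lie in any block. If two lie in a block of a tree, then one arrow enters and the other leaves, because $\chi(\delta)=0$. So at most one block has two outgoing or two incoming arrows. If the arrows formed a cycle, it would therefore be a directed cycle containing all of them. This would give $\delta=0$ and $d=0$, which is excluded. So each connected component of the graph of arrows is either a directed path, or two directed paths with a common first block, or two directed paths with a common last block.

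In the first two cases, start from the first block. It is positive, of degree $\varepsilon$ or $2\varepsilon$. Add the other blocks one at a time, following the arrows and exchanging the two chosen slots of each link. Each added block is negative, of degree $0$ or $-\varepsilon$. The gaps in Lemma \ref{lemma_exchange} are bounded away from zero as $\varepsilon\to0$, and so are the degrees of the proper non--zero subspaces of the blocks. Hence Lemma \ref{lemma_gluing}(i) applies at each step. The result is positive of degree $0$, that is, semistable. In the third case start from the last block and use Lemma \ref{lemma_gluing}(ii).

The blocks that meet no arrow remain stable. Each $l_i$ has become two mixed pairs, so the new system is admissible. It is a solution with a larger sum of squares, a contradiction.
\end{proof}

Let $\Gamma$ be the bipartite graph whose vertices are the blocks and the cells, and whose edges are the slots. A \emph{component} of the extremal solution is the direct sum of the blocks in a connected component of $\Gamma$. Its set of slots is a union of cells, so it is a solution for a datum of its own. This datum is feasible by Remark \ref{remark_union}, and the original datum is the union of those of the components. We call a component even or odd according to its datum.

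\begin{corollary}\label{corollary_components}
An even component is integral. The graph $\Gamma$ of an odd component has exactly one cycle, which comes from an odd cycle of pairs in $\mathcal G$. These pairs have levels in $\frac12+\Z$, and all other pairs have integer levels.
\end{corollary}
\begin{proof}
By Proposition \ref{proposition_forest}, a connected component of $\Gamma$ has at most one cycle, and this cycle comes from $\mathcal G$. The parity of the datum is that of $2\sum_pb_p$, where the sum runs over the pairs of the component. Now apply Lemma \ref{lemma_independent}.
\end{proof}

\section{Rounding the odd cycles}\label{section_rounding}

Let $S$ be an odd component. Every vertex of $\Gamma$ that is off the cycle has a unique shortest path to the cycle. For a block off the cycle, we call the first slot of this path its \emph{stem}. The \emph{children} of a cell are the blocks whose stem belongs to it.

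For a cell $g$ off the cycle, we call the first slot of the path its \emph{base}. For a cell on the cycle, we may take as base either slot of its pair on the cycle. The \emph{parent} of $g$ is the block that contains the base. We say that $g$ is \emph{descending} if its base is black and \emph{ascending} if its base is white. So a mixed pair on the cycle may be regarded as being of either kind.

Let $r(g)$ be the level of the base. The \emph{end} $e(g)$ is the level of the other pair if $g$ is a link; it is $r(g)$ if $g$ is a mixed pair, and $+\infty$ if $g$ is a free pair. The \emph{span} of $g$ is the closed interval between $r(g)$ and $e(g)$. Thus $e(g)\leq r(g)$ for a descending cell and $e(g)\geq r(g)$ for an ascending one.

A single odd component can be rounded at the cost of one unit of degree, and we can place this unit at any block.

\begin{lemma}\label{lemma_rounding}
Let $B$ be a block of $S$ and let $\iota=\pm1$. There is an admissible integral system $R(B,\iota)$ of the same type as $S$, in which every cell contributes non--negatively to the height. It is a direct sum of semistable systems and of one further summand $T$, and it has the following properties.
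\begin{itemize}
\item[(i)] $T$ contains the slots of $B$ and has degree $\iota$. It is positive if $\iota=1$ and negative if $\iota=-1$.
\item[(ii)] If $\iota=1$, there is an injective morphism $B\to T$. If $\iota=-1$, there is a surjective morphism $T\to B$ that maps $F^1T$ onto $F^1B$.
\item[(iii)] If $B$ is the parent of $g$, then the colours and levels of $g$ are unchanged, except that a pair of $g$ on the cycle has been moved by $\iota/2$. The other cells and the blocks whose path to the cycle meets $g$ are unchanged, and these blocks are direct summands.
\item[(iv)] Suppose that $\iota=-1$ and the stem of $B$ is a white slot of a descending cell, or that $\iota=1$ and the stem of $B$ is a black slot of an ascending cell. Then $T$ is $B$ with its stem moved by $\iota$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the distance of $B$ from the cycle.

Suppose that $B$ is on the cycle. Starting from $B$, move the pairs of the cycle alternately by $\iota/2$ and $-\iota/2$. Since the cycle is odd, both slots of $B$ on the cycle move by $\iota/2$. In every other block of the cycle, one slot moves up and one moves down. The proper non--zero subspaces of these blocks had degree at most $-\frac12$, and all degrees are now integers. So by (D1) the other blocks are semistable, and the moved block $B$ serves as $T$. In a link with one pair on the cycle, the other pair has an integer level, so the black pair is still not below the white pair.

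Now let $B$ be a child of a cell $g$ with parent $P$, and let $u$ be the base of $g$. There are two cases.

\emph{The stem of $B$ is paired with $u$.} Then $g$ is off the cycle. In $R(P,-\iota)$ move this pair by $\iota$. By Lemma \ref{lemma_move}, the summand containing $u$ becomes semistable and the moved block $B$ serves as $T$. If $g$ is a link, its two levels were distinct integers, so its black pair is still not below its white pair.

\emph{The cell $g$ is a link and the stem $v$ of $B$ is in the pair not containing $u$.} Let $\bar v$ be the other slot of this pair. It is the stem of a child $\overline B\neq B$. Suppose that $g$ is descending, and start from $R(P,1)$. If $\iota=1$, exchange $u$ and $v$. By Lemmas \ref{lemma_exchange} and \ref{lemma_gluing}(i) we obtain a positive system of degree $1$ with subspace $B$, which serves as $T$. If $\iota=-1$, exchange $u$ and $\bar v$ instead, and then lower the pair $\{v,\bar v\}$ by $1$. The extension by $\overline B$ becomes semistable, and the moved block $B$ serves as $T$.

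If $g$ is ascending, start from $R(P,-1)$ and use Lemma \ref{lemma_gluing}(ii). If $\iota=-1$, exchange $v$ and $u$; the result is negative of degree $-1$ and has $B$ as a quotient. If $\iota=1$, exchange $\bar v$ and $u$, and then raise the pair $\{v,\bar v\}$ by $1$.

In the second case $g$ always becomes two mixed pairs. In both cases only the slots of $g$ have been altered, and properties (i)--(iv) follow.
\end{proof}

For the rest of this section, $S$ and $S'$ are two distinct odd components. We say that they can be \emph{joined} if the union of their data has an integral solution. We begin by studying the cells whose spans meet.

\begin{proposition}\label{proposition_cells}
Let $g$ and $g'$ be cells of $S$ and $S'$ whose spans meet. If $S$ and $S'$ cannot be joined, then $r(g)\neq r(g')$ and one of the following holds.
\begin{itemize}
\item[(a)] Both cells are free pairs.
\item[(b)] Neither cell is a mixed pair on a cycle. They are both descending or both ascending, and they have the same finite end $e$. Every child of $g$ whose stem has level $e$ is isomorphic to every child of $g'$ whose stem has level $e$.
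\end{itemize}
\end{proposition}
\begin{proof}
Let $u,u'$ be the bases and $P,P'$ the parents. Write $r,r',e,e'$ for $r(g),r(g'),e(g),e(g')$. In each remaining case we construct an integral solution.

$\bullet$ $r=r'\in\Z$. Set $\iota=-1$ if $u$ and $u'$ are both white, and $\iota=1$ otherwise. In $R(P,-\iota)\oplus R(P',-\iota)$ move $u$ and $u'$ by $\iota$. The result is semistable by Lemma \ref{lemma_move}. Every level still has even multiplicity, and by the choice of $\iota$ the height has not decreased.

$\bullet$ $r=r'\notin\Z$. Both pairs lie on the cycles. In each cycle, move the two slots of this pair by $\frac12$ in opposite directions, with the black slot going up if the pair is mixed. Move the other pairs of the cycle alternately by $\pm\frac12$. Since the cycle is odd, we can do this so that in every block of the cycle one slot goes up and one goes down. As in Lemma \ref{lemma_rounding}, the blocks are semistable and every cell contributes non--negatively to the height. Each of the levels $r\pm\frac12$ receives one unpaired slot from $S$ and one from $S'$, so the result is admissible.

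From now on $r\neq r'$. If one of the cells is a mixed pair on a cycle, we choose its base so that the two cells are of opposite kinds.

$\bullet$ $g$ is descending and $g'$ is ascending. Since the spans meet, we have $r'<r$ and $e\leq e'$. In $R(P,1)\oplus R(P',-1)$ exchange $u$ and $u'$, whose levels are now $\lceil r\rceil>\lfloor r'\rfloor$. The result is semistable by Lemma \ref{lemma_gluing}, and the height drops by $2$ on $I\doteq(\lfloor r'\rfloor,\lceil r\rceil]$.

Before the exchange, $g$ contributed $2$ on $(e,\lceil r\rceil]$ unless it is a mixed pair, and $g'$ contributed $2$ on $(\lfloor r'\rfloor,e']$ unless it is a mixed pair. If neither is mixed, these two intervals cover $I$. If $g$ is mixed, then $r'<r\leq e'$, so $g'$ is not mixed and $\lceil r\rceil\leq e'$. If $g'$ is mixed, then in the same way $g$ is a link and $e\leq\lfloor r'\rfloor$. So the result is admissible.

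$\bullet$ Both are descending and $e<e'$. Here $e$ and $e'$ are integers and $e'\leq r$, so $g$ is a link. Let $Z'$ be a child of $g'$ whose stem is white of level $e'$. In $R(P,1)\oplus R(Z',-1)$ exchange $u$ with this stem, which by Lemma \ref{lemma_rounding}(iv) is white of level $e'-1$. The result is semistable. The height drops by $2$ on $(e'-1,\lceil r\rceil]$, where $g$ contributed $2$.

$\bullet$ Both are ascending and $e<e'$. Here $e$ is an integer and $r'\leq e$, so $g'$ is not mixed. Let $Z$ be a child of $g$ whose stem is black of level $e$. In $R(Z,1)\oplus R(P',-1)$ exchange this stem, now of level $e+1$, with $u'$. The result is semistable. The height drops by $2$ on $(\lfloor r'\rfloor,e+1]$, where $g'$ contributed $2$.

$\bullet$ The cells are of the same kind and $e=e'$. If $e=+\infty$, we are in case (a). Otherwise we may assume that $g$ is a link, because $r\neq r'$. Suppose that (b) fails. Then there are non--isomorphic children $Z$ of $g$ and $Z'$ of $g'$ whose stems have level $e$.

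If the cells are descending, start from $R(P,1)\oplus R(Z',-1)$. Its summands include $Z$, and $Z'$ with its stem lowered. Replace these two by the negative system of Lemma \ref{lemma_mixing}(i), which has the same levels and colours. Then exchange $u$ with the white slot of level $e$ constructed in that lemma. The result is semistable, and the height drops by $2$ on $(e,\lceil r\rceil]$, where $g$ contributed $2$.

If the cells are ascending, start from $R(P,-1)\oplus R(Z',1)$ and use Lemma \ref{lemma_mixing}(ii) in the same way. Then exchange the remaining black slot of level $e$ with $u$. The height drops by $2$ on $(\lfloor r\rfloor,e]$, where $g$ contributed $2$.
\end{proof}

We are now ready to round two cycles together.

\begin{proposition}\label{proposition_join}
If the data of $S$ and $S'$ are indecomposable, then $S$ and $S'$ can be joined.
\end{proposition}
\begin{proof}
Suppose that they cannot. If $\Ext(B,B')\neq0$ for blocks $B$ of $S$ and $B'$ of $S'$, apply Lemma \ref{lemma_ext} to the summands $T$ of $R(B,1)$ and $R(B',-1)$. By Lemma \ref{lemma_gluing} this gives an integral solution. The same holds with $S$ and $S'$ interchanged. So
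\begin{equation}\label{equation_vanishing}
\Ext(S,S')=\Ext(S',S)=0.
\end{equation}

We compute these spaces from (\ref{equation_ext}). Let $x,y,\mathbf m$ and $x',y',\mathbf m'$ be as in Lemma \ref{lemma_dimension}. Let $h$ be the sum of the dimensions of the spaces of morphisms $S\to S'$ and $S'\to S$. Among the couples formed by a slot of $S$ and a slot of $S'$, let $q$ be the number of those with equal colours and equal levels. Let $w$ be the number of those with different colours in which the black slot is not below the white one.

Summed over the two directions, the sources in (\ref{equation_ext}) have dimension $xx'+yy'+q+w$. The targets have dimension $(x+y)(x'+y')+xx'-(\mathbf m,\mathbf m')$. Hence
\begin{equation}\label{equation_euler}
\dim\Ext(S,S')+\dim\Ext(S',S)=\big(xy'+x'y-(\mathbf m,\mathbf m')\big)+(h-D),
\end{equation}
where $D\doteq q+w-xx'$. The first term on the right is positive. Indeed Lemma \ref{lemma_dimension} and the Cauchy--Schwarz inequality give
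$$
(\mathbf m,\mathbf m')<2\sqrt{xy\,x'y'}\leq xy'+x'y.
$$

We claim that $D\leq h$. The number $D$ is a sum of contributions $D(g,g')$, one for each cell $g$ of $S$ and each cell $g'$ of $S'$.

Suppose that the spans are disjoint, with $g$ above $g'$, say. Then $g'$ is not free, so it has as many black slots as white ones. The contributions to $w$ and to $xx'$ cancel, and $D(g,g')=0$. If the spans meet, Proposition \ref{proposition_cells} applies. In case (a) there are no black slots and the levels differ, so again $D(g,g')=0$.

In case (b) we may assume that $g$ is a link. Let $s\in\{1,2\}$ be the number of black slots of $g'$, which is also its number of white slots. Since $r(g)\neq r(g')$, the contribution to $q$ is $2s$. Every black slot of the two cells is at least as high as every white slot, so the contribution to $w$ is $4s$. The contribution to $xx'$ is $2s$. Thus $D(g,g')=4s$.

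On the other hand, (b) provides $2s$ couples of isomorphic blocks, each formed by a child of $g$ and a child of $g'$. Each couple contributes $2$ to $h$. A block is a child of at most one cell, so different choices of $(g,g')$ give different couples. This proves the claim.

The right hand side of (\ref{equation_euler}) is therefore positive, which contradicts (\ref{equation_vanishing}).
\end{proof}

\section{Application to the branching problem}\label{section_application}

\begin{proof}[Proof of Theorem \ref{introTheorem_saturation}]
Suppose that $(\lambda,\mu)$ is an even feasible datum with $m(\lambda,\mu)=0$, and that its rank is minimal. By Remark \ref{remark_union} it is not the union of two even feasible data.

Take an extremal solution. It is not integral, by Proposition \ref{proposition_solutions}. So by Corollary \ref{corollary_components} it has an odd component, and by parity it has two, say $S$ and $S'$. There is no other component, since otherwise $S\oplus S'$ and the remaining components would split our datum into two even feasible data.

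The datum of $S$ is indecomposable. Otherwise it would be the union of an even and an odd feasible datum, and uniting the odd one with the datum of $S'$ would again give a forbidden splitting. The same holds for $S'$. By Proposition \ref{proposition_join}, $(\lambda,\mu)$ has an integral solution. So $m(\lambda,\mu)>0$ by Proposition \ref{proposition_solutions}, a contradiction.
\end{proof}

Corollary \ref{introCorollary_hermitian} follows from Theorem \ref{introTheorem_saturation} and Proposition \ref{proposition_moment}.

\begin{proof}[Proof of Corollary \ref{introCorollary_complexity}]
We may assume that $\lambda$ is a partition. Encode a tableau by the numbers $a_{ij}$ of entries $j$ in row $i$. The tableaux in Proposition \ref{proposition_sundaram} are then the integral points of a polytope in $\R^{4n^2}$. This polytope is defined by $O(n^2)$ linear constraints with coefficients $0,\pm1$, whose right hand sides are linear in $(\lambda,\mu)$. It is non--empty if and only if the datum is feasible. By Theorem \ref{introTheorem_saturation}, it suffices to check the parity and to solve one linear program.
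\end{proof}

\begin{proof}[Proof of Corollary \ref{introCorollary_length}]
The even case is Theorem \ref{introTheorem_saturation}. Let the datum be odd, so that $k\neq0$, and let $S$ be an odd component of an extremal solution. The other components, if there are any, form an even feasible datum. This datum has an integral solution by Theorem \ref{introTheorem_saturation} and Proposition \ref{proposition_solutions}.

Take $R(B,1)$ for a block $B$ of $S$, and lower one weight of $E$ on its summand $T$ by $1$. By (D1), $T$ becomes semistable. Taking the direct sum, we obtain an integral solution for $(\lambda^+,\mu)$, where $\lambda^+$ is obtained from $\lambda$ by raising one entry by $1$. So $W_\mu$ occurs in $V_{\lambda^+}$, and $V_{\lambda^+}\subseteq V_\lambda\otimes V$ by Pieri's rule.
\end{proof}

\end{document}
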